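# Nucleation of waves in a model of the Belousov–Zhabotinsky reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the evolution of localized perturbations in Murray's model of the Belousov–Zhabotinsky (BZ) reaction, in every dimension $N$ and for every delay $h\ge0$. In the chemically relevant case $r>1$, we prove that the threshold between extinction and propagation is sharp, and we determine the behaviour at the threshold. For $N\ge3$, the threshold solution is a persistent localized nucleus. For $N\le 2$ the nucleus evaporates. Its height and width are of order $t^{-2/3}$ and $t^{1/6}$ if $N=1$, and $(\ln t)^{-2}$ and $(\ln t)^{1/2}$ if $N=2$. In the degenerate case $r=1$, every perturbation starts a wave if and only if $N\le4$. Once started, a wave spreads with the least speed of the planar fronts. No symmetry of the data is assumed.

## 1. Introduction and main results

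Murray [13] reduced the Field–Noyes kinetics at the leading edge of a BZ wave to two equations. With the delay introduced by Wu and Zou [18], they read
$$
u_t=\Delta u+u\,(1-u-rv(t-h,x)),\qquad v_t=\Delta v-buv,\qquad x\in\mathbb R^N. \tag{1}
$$
Here $r,b>0$, $h\ge0$, and $u,v$ are the concentrations of bromous acid and bromide. In experiments $r>1$.

Most work on (1) concerns the wavefronts $(u,v)=(\phi,\theta)(\nu\cdot x+ct)$, $|\nu|=1$, joining the rest state $(0,1)$ to the excited state $(1,0)$. In the laboratory, however, a wave has to be started by a local perturbation. Which perturbations succeed, how fast does the resulting wave travel, and what happens in the borderline case?

The difficulty is that $(0,1)$ lies on the line of equilibria $(0,a)$. A deficit of bromide is never restored by the reaction; it can only disperse. As noted in [16], this puts (1) outside the general theory of spreading speeds [11]. It also makes the answers depend on the dimension.

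A *stimulus* is an initial condition $u(0,\cdot)=u_0$, $v|_{[-h,0]\times\mathbb R^N}=v_0$, Borel measurable with values in $[0,1]$, such that $\int u_0>0$ and $(u_0,v_0)=(0,1)$ for $|x|\ge R_0$, for some $R_0$. A solution, or its stimulus,

- *ignites* if $(u,v)\to(1,0)$ locally uniformly as $t\to\infty$;
- *dies out* if $(u,v)\to(0,1)$ uniformly;
- is *critical* otherwise.

We call $(\tilde u_0,\tilde v_0)$ *stronger* than $(u_0,v_0)$ if $\tilde u_0\ge u_0$, $\tilde v_0\le v_0$ and $\int\tilde u_0>\int u_0$.

### 1.1. Some previously known results

**Proposition 1.** *Every wavefront of (1) has $c>0$, $\phi'>0>\theta'$ and $0<\phi,\theta<1$ [16, 17]. If $r\le1$, the set of speeds has a positive minimum [17]. If $r>1$, a wavefront exists ([10] for $h=0$, [6] for $h>0$) and its speed is unique [16].*

In both cases we write $c_*$ for the least speed. Estimates of $c_*$ were given by Trofimchuk, Pinto and Trofimchuk [16, 17] and by Hasík et al. [7]. Curved fronts were constructed in [14].

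For a single equation, the threshold problem goes back to Kanel [9] and to Aronson and Weinberger [1]. On the line, sharpness was proved by Zlatoš [19] and by Du and Matano [3]. For an ignition nonlinearity, their threshold solution tends to the ignition temperature, whose role is played below by $1/r$. Higher dimensions were treated by Poláčik [15], Du and Poláčik [4], and Muratov and Zhong [12]. These works use tools such as the zero number, an energy functional, or the exponential stability of the rest state. None of these is available for (1), and we know of no earlier threshold theorem for this system.

### 1.2. General remarks about our approach and some useful relations

Put $w=1-v$, $w_h(t,x)=w(t-h,x)$, $\kappa=1-1/r$ and $\mathcal H=\partial_t-\Delta$. Then (1) becomes the cooperative system
$$
\mathcal Hu=u\,(r(w_h-\kappa)-u),\qquad \mathcal Hw=bu(1-w). \tag{2}
$$
Let $\|\cdot\|$ be the supremum norm in $x$, and let $\eta(t)=\|u(t)\|$. Our arguments rest on three relations.

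**Theorem 2.** *Let $(u,w)$ be generated by a stimulus.*

**A.** *If $|y|\ge|x|+2R_0$, then $u(t,y)\le u(t,x)$ and $w(t,y)\le w(t,x)$.*

**B.** *If $r>1$, there is $M$ such that*
$$
(w(t,x)-\kappa)_+^2\le M\,u(t+h,x),\qquad t\ge1. \tag{3}
$$

**C.** *If $r>1$, the solution does not die out if and only if*
$$
\max_{t-h\le s\le t}\|w(s)\|\ge\kappa-2\sqrt{b\eta(t)/r}\qquad\text{for all }t>h. \tag{4}
$$

Part A is the reflection argument of Jones [8]. Part B is a parabolic counterpart of the inequality $\psi^2<M\phi$ proved for profiles in [16].

Relations (3) and (4) suggest that a spot of width $L$ has $u\sim L^{-4}$ and $w-\kappa\sim L^{-2}$. Such a spot consumes bromide at the rate $L^{N-4}$. Holding $w$ near $\kappa$ at the origin requires a flux of order $t^{-1/2}$ if $N=1$, and $1/\ln t$ if $N=2$. Equating the two gives the widths announced above. To justify this balance, one must exclude bursts of $u$ in time and weak sources spread over larger distances. Rescaling arguments and Lemma 11 accomplish this.

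### 1.3. Main results: monostable case

**Theorem 3.** *If $r<1$, or if $r=1$ and $N\le4$, every stimulus ignites. If $r=1$ and $N\ge5$, then for each $R_0$, all stimuli with $u_0$ and $1-v_0$ uniformly small die out.*

The case $r<1$ is a direct consequence of [1]. For $r=1$, the profiles resemble those of the Zeldovich equation [16], whose critical dimension is $2$. The dimension $4$ is instead that of the system $\mathcal Hu=uw$, $\mathcal Hw=u$, which belongs to the class studied by Escobedo and Levine [5].

The next statement holds for every $r>0$.

**Theorem 4.** *If a stimulus ignites, then as $t\to\infty$, $(u,v)\to(1,0)$ uniformly in $|x|\le ct$ for each $c<c_*$, and $(u,v)\to(0,1)$ uniformly in $|x|\ge ct$ for each $c>c_*$.*

### 1.4. Main results: bistable case

**Theorem 5.** *Let $r>1$. If a stimulus does not die out, every stronger stimulus ignites.*

*Consequently, let $(u_0^\lambda,v_0^\lambda)$, $\lambda>0$, be stimuli that become stronger as $\lambda$ increases. Assume that $u_0^\lambda$, $1-v_0^\lambda$ and $1-v_0^\lambda(0,\cdot)$ are continuous in $L^1$ with respect to $\lambda$ and tend to $0$ as $\lambda\to0$. Then there is $\lambda_*\in(0,\infty]$ such that the stimulus dies out for $\lambda<\lambda_*$, is critical for $\lambda=\lambda_*$, and ignites for $\lambda>\lambda_*$.*

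For example, $\lambda_*<\infty$ if $u_0^\lambda=a>0$ and $v_0^\lambda=a'<1/r$ in the ball of radius $\lambda$, with the rest state outside.

For $N\le 2$, set
$$
\ell(t)=t^{1/6},\quad \Gamma(X)=|X|\quad(N=1);\qquad \ell(t)=\sqrt{\ln t},\quad\Gamma(X)=\ln(1+|X|)\quad(N=2).
$$

**Theorem 6.** *Let $r>1$ and let the stimulus be critical. There are $c,C,\gamma>0$ such that the following holds for all large $t$.*

*(i) If $N\le2$, then, with $\ell=\ell(t)$,*
$$
c\,\ell^{-4}\mathbf 1_{\{|x|\le\ell\}}\le u(t,x)\le C\ell^{-4}e^{-\gamma|x|/\ell}, \tag{5}
$$
$$
c\,\Gamma(x/\ell)-C\le\ell^2\,(v(t,x)-1/r)\le C(1+\Gamma(x/\ell)),\qquad|x|\le\sqrt t . \tag{6}
$$
*Moreover, uniformly in $x$,*
$$
v(t,x)=\frac1r+\Big(1-\frac1r\Big)\times\begin{cases}\operatorname{erf}\big(|x|/(2\sqrt t)\big),&N=1,\\[2pt] \min\{1,\ 2\ln(1+|x|)/\ln t\},&N=2,\end{cases}\quad+\ o(1). \tag{7}
$$

*(ii) If $N\ge3$, then $c\mathbf 1_{\{|x|\le1\}}\le u\le Ce^{-\gamma|x|}$ and $1-v\le C(1+|x|)^{2-N}$. Also $1-v\ge c(1+|x|)^{2-N}$ for $|x|\le\sqrt t$.*

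**Table 1.** Critical solutions for $r>1$. The orders do not depend on $r,b,h$ or on the stimulus.

| $N$ | height of $u$ | width of $u$ | $\int u\,dx$ | $v$ on bounded sets |
|---|---|---|---|---|
| $1$ | $t^{-2/3}$ | $t^{1/6}$ | $t^{-1/2}$ | tends to $1/r$ |
| $2$ | $(\ln t)^{-2}$ | $(\ln t)^{1/2}$ | $(\ln t)^{-1}$ | tends to $1/r$ |
| $\ge3$ | $1$ | $1$ | $1$ | stays away from $0$ and $1$ |

We do not prove that the rescaled nucleus converges to a stationary profile, nor that the threshold is sharp for $r=1$, $N\ge5$.

Theorems 2 and 3 are proved in Sections 2 and 3. Section 4 studies solutions far from the origin. Sections 5, 6 and 7 contain the proofs of Theorems 6, 5 and 4.

## 2. Proof of Theorem 2

We first fix some conventions. All solutions of (2) take values in $[0,1]^2$, and the comparison principle holds for them. $B_\rho$ is the closed ball of radius $\rho$ about the origin. Outside Section 7, $c$ and $C$ denote positive constants that may depend on the solution.

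For a stimulus, $0<u,w<1$ when $t>0$, and both functions have Gaussian decay in $x$ on bounded time intervals. Also $\eta(t+s)\le e^s\eta(t)$. A *limit solution* is a locally uniform limit of $(u,w)(t+t_n,x)$ with $t_n\to\infty$. It solves (2) for all $t\in\mathbb R$.

**[A]** The hyperplane bisecting $[x,y]$ lies at distance $(|y|^2-|x|^2)/(2|y-x|)\ge R_0$ from the origin. Hence the data vanish in the half-space containing $y$. In that half-space, compare the solution with its mirror image. Note the consequence that $\|u(t)\|$ and $\|w(t)\|$ are attained in $B_{2R_0}$.

**[B]** Write $\hat u(t,x)=u(t+h,x)$. By the parabolic Harnack inequality, $u\le C_1\hat u$ for $t\ge1$. Choose $M\ge(2bC_1+1)/r$ so large that $Z=M\hat u-(w-\kappa)_+^2$ is positive at $t=1$. This is possible because $\{w(1,\cdot)\ge\kappa\}$ is compact.

Where $Z<0$, we have $M\hat u<w-\kappa$, and so
$$
\mathcal HZ\ge M\hat u\,(r(w-\kappa)-\hat u)-2bu(w-\kappa)\ge\hat u\,(w-\kappa)(rM-1-2bC_1)\ge0 .
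$$
The maximum principle gives $Z\ge0$.

**[C]** A solution that dies out clearly violates (4). Conversely, suppose that (4) fails at time $t$, and write its left side as $\kappa-2\delta$. Then $\delta>0$ and $b\eta(t)<r\delta^2$. As long as $\|w\|\le\kappa-\delta$, we have $\eta(s)\le\eta(t)e^{-r\delta(s-t)}$, whence
$$
\|w(s)\|\le\kappa-2\delta+b\eta(t)/(r\delta)<\kappa-\delta .
$$
So these bounds hold for all $s\ge t$. Finally, $\|w(s)\|\le\|e^{(s-s_1)\Delta}w(s_1)\|+b\int_{s_1}^\infty\eta$ for $s>s_1\ge t$, which shows that $w\to0$. $\square$

## 3. Stationary sub-solutions and proof of Theorem 3

### 3.1. Ignition criteria

**Lemma 7.** *Let $(\underline u,\underline w)$ be a Lipschitz, compactly supported, stationary weak sub-solution of (2), with values in $[0,1)^2$ and $\underline u\not\equiv0$. If $u(t_0)\ge\underline u$ and $w\ge\underline w$ on $[t_0-h,t_0]$, the solution ignites.*

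*Proof.* The solution starting from $(\underline u,\underline w)$ increases to a positive steady state $(U,W)$. We slide the sub-solution as in [2]. A translate lying below $(U,W)$ cannot touch it, by the strong maximum principle. Hence all translates lie below $(U,W)$, and $\inf U>0$. The equation $\Delta(1-W)=bU(1-W)$ then gives $W\equiv1$, and $\Delta U+U(1-U)=0$ gives $U\equiv1$. $\square$

Let $\Phi$ be the first Dirichlet eigenfunction of $B_1$, with eigenvalue $\lambda_1$ and $\max\Phi=1$, extended by zero. The pair $(a\Phi(x/L),\underline w)$ is a sub-solution provided that
$$
r(\underline w-\kappa)\ge\lambda_1L^{-2}+a\ \text{ in }B_L,\qquad-\Delta\underline w\le ab\,\Phi(x/L)(1-\underline w)\ \text{ in }\mathbb R^N. \tag{8}
$$
Let $g$ solve $-\Delta g=\Phi$ in $B_2$ with zero boundary values, extended by zero. Let $g_1>0$ be its value on $\partial B_1$. Each of the following choices satisfies (8) for all large $L$.

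**(I)** *Any $r$.* Fix $\kappa_1\in(\max\{\kappa,0\},1)$. Let $\Theta$ be smooth and nondecreasing, with $\sup\Theta<1$ and $\Theta(s)=\kappa_1s/g_1$ near $[0,g_1]$. Since $\Theta''(g)$ is supported in the interior of $B_1$, we have $-\Delta\Theta(g)\le C\Phi$. Take $\underline w=\Theta(g(x/L))$ and $a=r(\kappa_1-\kappa)/2$.

**(II)** *$r=1$.* Take $\underline w=KL^{-2}g(x/L)$ and $a=2KL^{-4}/b$, where $K=(\lambda_1+1)/g_1$.

**(III)** *$r>1$, $N\le2$.* Let $P$ be the radial solution of $\Delta P=\Phi$ with $P(0)=0$. It is comparable to $\Gamma$ at infinity. Take $\underline w=(\kappa+L^{-2}(K-P(x/L)))_+$ and $a=2rL^{-4}/b$, where $K=P|_{\partial B_1}+(\lambda_1+1)/r$.

An igniting solution eventually exceeds (I) strictly. Lemma 7 therefore yields:

**Corollary 8.** *If a sequence of solutions converges locally uniformly to an igniting solution, all but finitely many of them ignite. In particular, a solution with an igniting limit solution ignites.*

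A spatially constant solution with $u>0$ and $w>\max\{\kappa,0\}$ tends to $(1,1)$. With Corollary 8, this justifies the example after Theorem 5.

**Lemma 9.** *Let $u>0$ satisfy $\mathcal Hu\ge u\,(c_1t^{-1}\mathbf 1_{\{|x|\le\sqrt t\}}-u)$ for large $t$. Assume that $N\le3$ and $c_1\ge0$, or that $N=4$ and $c_1>0$. Then, for some $\sigma\in(0,1)$, $u\ge ct^{\sigma-2}$ in $B_{\sqrt t}$ for large $t$.*

*Proof.* The operator $\Delta+\frac12y\cdot\nabla$ is self-adjoint for the weight $e^{|y|^2/4}$. Its principal eigenvalue in $\mathbb R^N$ is $-N/2$. Hence $\Delta+\frac12y\cdot\nabla+2+c_1\mathbf 1_{B_1}$ has a principal Dirichlet eigenvalue $\mu>0$ in a large ball. Let $\varphi$ be the eigenfunction and $\sigma=\min\{\mu,1\}/2$. Then $\underline u=\epsilon t^{\sigma-2}\varphi(x/\sqrt t)$ satisfies
$$
\mathcal H\underline u\le\underline u\,(c_1\mathbf 1_{\{|x|\le\sqrt t\}}-\sigma)/t .
$$
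For small $\epsilon$, it is a sub-solution lying below $u$. $\square$

### 3.2. Proof of Theorem 3

If $r<1$, then $\mathcal Hu\ge u(1-r-u)$. By [1], every limit solution has $U\ge1-r$. This forces $W\equiv1$ and then $U\equiv1$.

Let $r=1$. Duhamel's formula on $[t/2,t]$ gives the following implication, for $\sigma\in[0,1)$ and large $t$:
$$
u\ge ct^{\sigma-2}\text{ in }B_{\sqrt t}\quad\Longrightarrow\quad w\ge c't^{\sigma-1}\text{ in }B_{2\sqrt t}.
$$
If $\sigma>0$, the solution eventually exceeds (II) with $L=\sqrt{t-h}$, and so it ignites. For $N\le3$, Lemma 9 with $c_1=0$ provides such a $\sigma$.

For $N=4$, the function $\epsilon(1+t^{-1})t^{-2}e^{-|x|^2/4t}$, $t\ge1$, is a sub-solution of $\mathcal Hu=-u^2$. For small $\epsilon$ it lies below $u(t+1,x)$. The implication with $\sigma=0$ gives $w_h\ge c_1/t$ in $B_{\sqrt t}$, and Lemma 9 applies again.

For $N\ge5$, put $\tau=t+2h+1$ and $E=e^{-|x|^2/4\tau}$. Then $(E/(4b\tau^2),\,E/(4\tau))$ is a super-solution of (2) that tends to zero. $\square$

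## 4. Asymptotics of solutions far from the origin

In Sections 4–6 we assume $r>1$. We use two classical facts about the heat equation.

- A nonnegative solution on $(-\infty,0]\times\mathbb R^N$ with at most polynomial growth is constant.
- For $N\ge2$, the axis $X=0$ is removable for locally bounded solutions.

**Lemma 10.** *If a stimulus does not ignite, then $\sup_{t\ge0}u(t,x)\to0$ as $|x|\to\infty$.*

*Proof.* Otherwise, by Theorem 2A, some limit solution has $\inf_x U(0,x)>0$. Again by Theorem 2A, it tends as $|x|\to\infty$ to a spatially constant solution $(U_\infty,W_\infty)$ lying below it, with $U_\infty>0$.

The function $W_\infty$ is nondecreasing. If $W_\infty(-\infty)<\kappa$, then $U_\infty$ is unbounded as $t\to-\infty$, which is impossible. Hence $W_\infty>\kappa$, and the limit solution ignites. This contradicts Corollary 8. $\square$

The next lemma is the key estimate. A source at a large distance can only be active when $w$ is close to $\kappa$ throughout a large ball. But then the source would push $w$ above $\kappa$, against (3).

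**Lemma 11.** *Let $R_n\to\infty$, $0<D_n\le1$, $D_nR_n^2\to\infty$ and $s_n\ge0$. Suppose that a solution generated by a stimulus satisfies*
$$
u=o(D_n^2),\qquad\kappa-w\le CD_n
$$
*uniformly on $[s_n,s_n+R_n^2]\times\{R_n/4\le|x|\le R_n\}$. Then*
$$
\int_{s_n}^{s_n+R_n^2}\ \sup_{|x|\ge R_n}u\ dt=o(D_n). \tag{9}
$$

*Proof.* We drop the index $n$. Put $T=(t-s_n)/R^2$, $X=x/R$, $m=R^2u/D$ and $\omega=(\kappa-w)/D$. In these variables,
$$
\mathcal H\omega=-b(1-w)m,\qquad(DR^2)^{-1}\mathcal Hm=-m\,(r\omega_h+u/D).
$$
By Theorem 2A and $u=o(D^2)$, we may discard from the time interval a final piece of length $h$, and an initial piece whose length tends to infinity slowly enough.

By (3), $-o(1)\le\omega\le C$, and so $1-w\ge1/(2r)$. In the original variables, $\omega$ is bounded and $\mathcal H\omega=o(1)$. Its local limits are therefore constant, which gives $\omega_h-\omega=o(1)$ for $1/3\le|X|\le3/4$.

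Testing the first equation with a spatial cut-off shows that $m$ is bounded in $L^1$ on compact sub-annuli. Let $\chi=\xi^4$, where $\xi\not\equiv0$ is a smooth cut-off supported in $\{1/2\le|X|\le2/3\}$. Test the second equation with $\chi$. Since $(DR^2)^{-1}m=u/D^2=o(1)$, we obtain $\iint\chi m\omega\le o(1)$.

Choose $\epsilon=o(1)$ with $\omega+\epsilon\ge0$, and set
$$
y(T)=\int\chi\,(\omega+\epsilon)\,dX\ge0,\qquad a(T)=\min_{\operatorname{supp}\chi}m .
$$
Then $\int ay\,dT=o(1)$. Since $|\Delta\chi|\le C\sqrt\chi$, the first equation and the Cauchy–Schwarz inequality give
$$
y'\le C\sqrt y-ca .
$$
Fix $\theta>0$ and integrate the derivative of $\min\{y,\theta\}$. This gives $c\int_{\{y<\theta\}}a\le\theta+C\sqrt\theta$. On the other hand, $\int_{\{y\ge\theta\}}a\le o(1)/\theta$. Hence $\int a\,dT\to0$, and (9) follows from Theorem 2A. $\square$

**Corollary 12.** *With $R_n,D_n$ as above and $t_n\to\infty$, put*
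$$
\omega_n(T,X)=\big(\kappa-w(t_n+R_n^2T,R_nX)\big)/D_n .
$$
*Assume either that $D_n=1$ and the stimulus does not ignite, or that $R_n^2=o(t_n)$ and that $u=o(D_n^2)$, $|\omega_n|\le C$ on each compact subset of $\{T\le0,\ X\ne0\}$. Then a subsequence of $\omega_n$ converges locally uniformly on this set to a solution of the heat equation.*

*Proof.* In the first case we extend $u,w$ by zero for $t<0$, $|x|>R_0$, and Lemma 10 verifies the hypotheses of Lemma 11. In both cases, (9) shows that $\mathcal H\omega_n\to0$ locally in $L^1_TL^\infty_X$. $\square$

**Lemma 13.** *Let $H$ be harmonic in $\mathcal A=\{\rho_1<|x|<\rho_2\}$, equal to $0$ on the inner sphere and to $1$ on the outer one. Suppose that $\mathcal Hq\le0$ in $(t-T,t]\times\mathcal A$, with $q\le q_1$ on the inner sphere and $q\le q_2$ on the outer one. Suppose also that $q(t-T,\cdot)\le\min\{q_1,q_2\}+m$, where $m\ge0$. Then*
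$$
q(t,x)\le q_1+\Big(q_2-q_1+\frac{m\rho_2^2}{2NT}\Big)H(x). \tag{10}
$$

*Proof.* Let $S(s,x)$ solve the heat equation in $\mathcal A$ with initial value $1$ and zero boundary values. It decreases in $s$, so
$$
T\,S(T,x)\le\int_0^\infty S\,ds=\frac{(\rho_2^2-\rho_1^2)H(x)-|x|^2+\rho_1^2}{2N}\le\frac{\rho_2^2H(x)}{2N}.
$$
Now compare $q$ with $q_1+(q_2-q_1)H+mS$. $\square$

For $N\le2$, $H(x)\to0$ as $\rho_2\to\infty$. Thus, in these dimensions, *a bounded function with $\mathcal HW\ge0$ on $(-\infty,0]\times\mathbb R^N$ has the same infimum over $|x|\le1$ as over all $x$.*

## 5. Proof of Theorem 6

Throughout this section the stimulus is critical.

### 5.1. The case $N\ge3$

Put $\gamma=\sqrt{r\kappa/2}$. Suppose that $R$ is large and that $w\le\kappa/2$ for $|x|\ge R$ up to some time. Up to that time, comparison in $|x|\ge R$ gives first the bound on $u$ and then the bound on $w$:
$$
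u\le e^{-\gamma(|x|-R)},\qquad w\le(1+C')(R/|x|)^{N-2}-C'e^{-\gamma(|x|-R)},\qquad C'=2b/\gamma^2 .
$$

We claim that some $R$ works for all times. If not, take $R_n\to\infty$, and let $t_n$ be the first time at which $\max_{|x|\ge R_n}w=\kappa/2$. By Corollary 12 with $D_n=1$, a subsequence of $w(t_n+R_n^2T,R_nX)$ converges to a bounded solution of the heat equation for $T\le0$, $X\ne0$. The axis is removable, so this limit is constant. The displayed bound forces the constant to be $0$. But by Theorem 2A, the value $\kappa/2$ is taken at $T=0$, $|X|=1+o(1)$. This contradiction proves the upper bounds in (ii).

Next, suppose that $u(t_n,x_0)\to0$ with $t_n\to\infty$. The corresponding limit solution has $U\equiv0$ for $t\le0$. Then $W$ is constant for $t\le 0$, and decay at infinity makes it zero. This contradicts (4).

Similarly, $w(t_n,x_0)\to1$ would give $W\equiv1$ for $t\le0$, which is impossible. Hence, for every compact set $K$,
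$$
u\ge c_K,\qquad1-w\ge c_K\qquad\text{on }[1,\infty)\times K. \tag{11}
$$
The lower bound on $w$ in (ii) now follows from Duhamel's formula. $\square$

### 5.2. The case $N\le2$

Given $t_n$ and $L_n\to\infty$, introduce the *inner variables*
$$
T=(t-t_n)/L_n^2,\qquad X=x/L_n,\qquad U_n=L_n^4u,\qquad W_n=L_n^2(w-\kappa).
$$
They satisfy
$$
\mathcal HU_n=U_n\big(rW_n(T-hL_n^{-2},X)-L_n^{-2}U_n\big),\qquad\mathcal HW_n=bU_n\big(1/r-L_n^{-2}W_n\big).
$$
If $U_n$ and $W_n$ are locally bounded, a subsequence converges to a solution of
$$
\mathcal HU=rUW,\qquad\mathcal HW=(b/r)U. \tag{12}
$$
For a stimulus, Theorem 2A shows that this limit is radial and nonincreasing in $|X|$.

**Lemma 14.** *For each $a>0$ there is $\delta>0$ with the following property. Any solution of (2) ignites if, for some $L\ge1/\delta$ and some $t_0$,*
$$
u(t_0)\ge aL^{-4}\text{ in }B_{aL},\qquad w\ge\kappa-\delta L^{-2}\big(1+\Gamma(x/L)\big)\text{ on }[t_0-h,t_0]\times\mathbb R^N .
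$$

*Proof.* Take a sequence of such solutions with $\delta_n\to0$, and pass to inner variables centred at $t_0$. Since $\mathcal HW_n\ge0$ and $\Gamma$ is Lipschitz,
$$
W_n\ge-C\delta_n\big(1+\sqrt T+\Gamma(X)\big),\qquad T\ge0 .
$$
Put $U^0(T)=e^{T\Delta}(a\mathbf 1_{B_a})$. Comparison on large balls gives $\liminf U_n\ge U^0$, and then $\liminf W_n\ge(b/r)TU^0$, locally uniformly for $T>0$.

Consider the sub-solution (III) of width $\lambda L_n$. In inner variables, before taking the positive part of its second component, it is
$$
\big((2r/b)\lambda^{-4}\Phi(X/\lambda),\ \lambda^{-2}(K-P(X/\lambda))\big).
$$
Choose $K_1\ge1$ so that $P-K\ge c(1+\Gamma)$ outside $B_{K_1}$. For $T$ near $\lambda^2$, on $B_{K_1\lambda}$, the lower limits above are at least $c\lambda^{-N}$ and $c\lambda^{2-N}$. They exceed the sub-solution once $\lambda$ is fixed large enough.

Outside $B_{K_1\lambda}$, the displayed bound on $W_n$ suffices for large $n$, because $1+\Gamma(X)\le\lambda(1+\Gamma(X/\lambda))$. Lemma 7 now applies. $\square$

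**Step 1: $\eta(t)\to0$, and $w\to\kappa$ locally uniformly.** The set of limit solutions is compact and invariant under time shifts. Let $w_*$ be the infimum of $W$ over all of them, all $t$, and $|x|\le1$. It is attained, say at $t=0$.

By the remark after Lemma 13, every limit solution has $W\ge w_*$ everywhere. By the strong maximum principle, the minimizing one has $W\equiv w_*$ for $t\le0$. So either $w_*=1$, or $U\equiv0$ for $t\le 0$. In view of (4), $w_*\ge\kappa$ in both cases.

Suppose that some limit solution has $U\not\equiv0$. Then $\mathcal HU\ge-U^2$, and Lemma 9 gives $U(L^2,\cdot)\ge L^{-4}$ in $B_L$ for large $L$. By Lemma 14 this limit solution ignites, contrary to Corollary 8. Thus $\eta\to0$, and (3) gives $\|w(t)\|\to\kappa$.

**Step 2: the outer region.** Apply Corollary 12 with $D_n=1$ and $R_n=\sqrt{t_n}$. The limit of $w(t_n(1+T),\sqrt{t_n}X)$ solves the heat equation for $X\ne0$ and vanishes for $T\le-1$.

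If $N=2$, the axis is removable, so the limit is zero. Thus $w\to0$ in $|x|\ge\delta\sqrt t$ for each $\delta>0$.

If $N=1$, the limit is at most $\kappa$. It is also at least $\kappa\operatorname{erfc}(|X|/(2\sqrt{1+T}))$, because $\mathcal Hw\ge0$ and $w(t,0)\to\kappa$. It therefore has boundary value $\kappa$ at $X=0$ and equals this function. With Theorem 2A, this proves (7) for $N=1$.

**Step 3: $\eta\le C\ell^{-4}$.** Suppose first that $t_n\to\infty$, $L_n\to\infty$, $L_n\le\ell(t_n)$, and $\eta\le CL_n^{-4}$ on $[t_n/4,t_n]$. We claim that for $t\in[t_n/2,t_n]$,
$$
-C-C\big(L_n/\ell(t_n)\big)^{4-N}\,\Gamma(X)\le W_n\le C. \tag{13}
$$

The upper bound holds on $[t_n/4,t_n]$ by (3). So $C-W_n$ is nonnegative and solves a heat equation with bounded right-hand side. By (4), it is bounded at some point within $o(1)$ of each $(T,0)$. Harnack's inequality then gives $W_n\ge-C$ in $B_1$ for $t\in[t_n/3,\,t_n-L_n^2]$.

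Apply (10) to $\kappa-w$ with $\rho_1=L_n$, $\rho_2=\sqrt{t_n}/3$ and duration $t_n/6$. Here $L_n^2H\le C(L_n/\ell(t_n))^{4-N}\Gamma(X)$. This proves (13) up to time $t_n-L_n^2$; for $|x|\ge\rho_2$ the bound follows from $w\ge0$. The inequality $\mathcal HW_n\ge0$ carries it to time $t_n$.

Now assume that $\eta\ell^4$ is unbounded. Choose $t_n\to\infty$ at which it attains its maximum over $[2,t_n]$, and put $L_n=\eta(t_n)^{-1/4}$. Then (13) applies and $L_n/\ell(t_n)\to0$. We obtain a bounded solution of (12) for $T\le0$ with $U(0,0)=1$. By (4), it satisfies
$$
W(T,0)\ge-2\sqrt{bU(T,0)/r}.
$$

We repeat the minimization of Step 1. The infimum of $W$ is approached in $|X|\le1$, so it is attained by a limit of time shifts of $(U,W)$. For that limit, $W$ is constant and $U\equiv0$. The last inequality then shows that $\inf W\ge0$.

Together with (13), this gives $W_n\ge-o(1)(1+\Gamma(X))$ for $t\in[t_n-h,t_n]$. Also $U_n(0,\cdot)\ge1/2$ in a fixed ball. By Lemma 14 the solution ignites, a contradiction.

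So $\eta\le C\ell^{-4}$. Taking $L_n=\ell(t_n)$ in (13), we get for large $t$
$$
-C\ell^{-2}\big(1+\Gamma(x/\ell)\big)\le w-\kappa\le C\ell^{-2}. \tag{14}
$$

**Step 4: $\ell^4u\to0$ as $t\to\infty$ and $|x|/\ell\to\infty$.** Otherwise, inner variables with $L_n=\ell(t_n)$ yield a solution of (12) for all $T\in\mathbb R$, with $U,W\le C$ and $\inf_XU(0,X)>0$.

Suppose that $W(T_1,X)\to-\infty$ as $|X|\to\infty$, for some $T_1<0$. Harnack's inequality for $C-W$ gives the same, uniformly for $T\in[T_1/2,0]$. The first equation then forces $U(0,X)\to0$, which is false. Hence $W(T,\cdot)$ is bounded below for each $T<0$. Since $\mathcal HW\ge0$, this holds for every $T$.

Letting $|X|\to\infty$, we obtain a solution of $U'=rUW$, $W'=(b/r)U$ on $\mathbb R$ with $0<U\le C$ and $W\le C$. If $W$ is negative at some time, then $U$ is unbounded as $T\to-\infty$. If $W\ge0$ always, then $U$ is nondecreasing and $W\to\infty$. Both alternatives are impossible.

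**Step 5: a conditional estimate.** Put $\gamma=\sqrt{r/2}$. Let $t$ be large, $\ell=\ell(t)$ and $2\ell/\gamma\le R\le\sqrt t/6$. Assume that $w\le\kappa-\ell^{-2}$ for $|x|\ge R$ at all times up to $t$. We claim that on the time interval $[t/2,t]$,
$$
u\le C\ell^{-4}E\quad(|x|\ge R),\qquad\kappa-w\ge cH-C\ell^{-2}\quad(R\le|x|\le\sqrt t/3). \tag{15}
$$
Here $E=e^{-\gamma(|x|-R)/\ell}$, and $H$ corresponds to $\rho_1=R$, $\rho_2=\sqrt t/3$. The constants do not depend on $R$ or $t$.

Indeed, $\mathcal Hu\le-r\ell^{-2}u$ for $|x|\ge R$, so $u\le E$ there up to time $t$. For $s\in[t/4,t]$, a second comparison gives
$$
u(s,x)\le\big(C\ell^{-4}+e^{-r(s-t/4)/(2\ell^2)}\big)E .
$$
This proves the first bound for $s\ge t/3$.

Since $\Delta E\ge\gamma^2E/(2\ell^2)$, we can choose $C'$ and $C''$ so that
$$
d=\kappa-w+(C'-C''E)\ell^{-2}
$$
is nonnegative and satisfies $\mathcal Hd\ge0$ for $|x|\ge R$, $s\in[t/3,t]$. By Step 2, $d\ge c$ on $|x|=\sqrt t/3$. Applying (10) to $-d$ gives the second bound.

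For later use, note that $H\ge c\,\ell^{-3}(|x|-R)$ if $N=1$, and $H\ge c\,\ell^{-2}\ln(|x|/R)$ if $N=2$.

**Step 6: the nucleus has width $O(\ell)$.** For large $t$, set
$$
R(t)=\max\{|x|:\ w(t,x)\ge\kappa-\ell(t)^{-2}\},
$$
with $R(t)=0$ if the set is empty. This function is upper semicontinuous, and $R(t)=o(\sqrt t)$ by Step 2.

Suppose that $R/\ell$ is unbounded. Choose $t_n\to\infty$ at which it attains its running maximum, and write $R_n=R(t_n)$, $\ell=\ell(t_n)$. Then $R_n/\ell\to\infty$, and (15) holds with $t=t_n$ and $R=R_n$.

*Case $N=1$.* Put $D_n=R_n\ell^{-3}$, so that $\ell^{-2}=o(D_n)$. By Step 3 and (14), Corollary 12 applies. It gives a nonnegative solution $\omega$ of the heat equation for $X>0$, $T\le0$.

By Theorem 2A, $w(t_n,x)\ge\kappa-\ell^{-2}$ for $|x|\le R_n-2R_0$. Thus $\omega(0,1/2)=0$, and $\omega\equiv0$ by the strong maximum principle. But (15) gives $\omega\ge c(X-1)$ for $X>1$, a contradiction.

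*Case $N=2$.* For $R_n\le\rho\le\sqrt{t_n}/2$, let
$$
D(\rho)=\max\{\kappa-w(s,x):\ |x|\le\rho,\ t_n-\rho^2\le s\le t_n\}\ \ge\ \ell^{-2}.
$$
Let $\rho_n$ maximize $D(\rho)/\rho^2$. We have $D\le\kappa$, and by Step 2, $D(\delta\sqrt{t_n})\to\kappa$ for each small $\delta>0$. Therefore $\rho_n=o(\sqrt{t_n})$.

Form $\omega_n$ with length scale $\rho_n$ and amplitude $D_n=D(\rho_n)$. By (14), $\omega_n\ge-C$. By maximality, for each fixed $\lambda\ge1$, $\omega_n\le\lambda^2$ on $\{|X|\le\lambda,\ -\lambda^2\le T\le0\}$. Step 4 and (3) give $u=o(D_n^2)$ and $\omega_n\ge-o(1)$ away from $X=0$.

By Corollary 12, the limit is a nonnegative solution of the heat equation with polynomial growth, and the axis is removable. So the limit is constant. By Theorem 2A, the maximum defining $D_n$ is attained at $|X|=1+o(1)$, so this constant is $1$.

Consequently, $D(\lambda\rho_n)/D_n\to1$ for each fixed $\lambda\in(0,1)$, along the subsequence. Maximality then forces $\rho_n/R_n\to1$. At time $t_n$, some point of $|x|=R_n$ has $\kappa-w=\ell^{-2}$, so $D_n\ell^2\to1$. Now (15) gives $1\ge c\ln|X|-C$ for all $|X|>1$, a contradiction.

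**Step 7: conclusion.** By Step 6, (15) holds for all large $t$ with $R=K\ell(t)$ and a fixed $K$. With (14) and Step 2, this proves (6) and the upper bound in (5).

If the lower bound in (5) failed, some inner limit with $L_n=\ell(t_n)$ would have $U(0,X_0)=0$. Then $U\equiv0$ for $T\le0$, and $C-W$ is a nonnegative solution of the heat equation with at most linear growth. So $W$ is constant, contrary to (6).

Finally, let $N=2$. Apply (10) to $-w$ and to $-d$, with $\rho_1=K\ell$, $\rho_2=\delta\sqrt t$ and duration $t/2$. We have $w=\kappa+o(1)$ on the inner sphere and $w=o(1)$ on the outer one. Hence $|\kappa-w-\kappa H|\le C\delta^2+o(1)$ in the annulus. Since $H=2\ln(1+|x|)/\ln t+o(1)$ there, (7) follows. $\square$

## 6. Proof of Theorem 5

The linearization of (2) along a solution is the cooperative system $\mathcal LY=0$, where $Y=(y,z)$ and
$$
\mathcal LY=\big(\mathcal Hy-\alpha y-ru\,z_h,\ \ \mathcal Hz+buz-b(1-w)y\big),\qquad\alpha=r(w_h-\kappa)-2u .
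$$
Let the stimulus be critical. Let $Y$ be a solution with bounded nonnegative data and $\int y(0)>0$. Then $y,z>0$ for $t>0$.

**Claim I.** *If $N\le2$, then $\liminf_{t\to\infty}z(t,0)>0$.*

We construct a sub-solution that is initially compactly supported. Put
$$
p=r(w_h-\kappa),\qquad K=\frac2{r\kappa},\qquad\theta=\frac1{2r},\qquad\nu=\frac\kappa{32}.
$$
By Step 1 above, there is $t_1>h$ such that for $t\ge t_1$,
$$
1-w\ge\theta,\qquad Ku\le1,\qquad2u+2p_+\le\kappa/16 .
$$
Define
$$
\underline y=u+Ku^2-\beta(t),\qquad\underline z=\theta w-\epsilon(t),
$$
where $\beta(t)=\frac{\nu\theta\kappa}{8b}e^{-\nu(t-t_1)}$ and $\epsilon(t)=\frac{\theta\kappa}8+b\int_{t_1}^{\max\{t,t_1\}}\beta$. Note that $\epsilon\le\theta\kappa/4$. A direct computation gives, for $t\ge t_1$,
$$
\mathcal H\underline y-\alpha\underline y\le u^2(1+Kp)+(\nu+p)\beta,\qquad\mathcal H\underline z+bu\underline z\le\theta bu-b\beta\le b(1-w)\underline y .
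$$

Where $w_h\le\kappa/2$, the first right-hand side is nonpositive. Where $w_h>\kappa/2$ and $\underline y>0$, we have $\beta\le2u$ and $Ku^2p\le up_+$; also $p_+\le\kappa/32$. Enlarging $t_1$ so that $u+3p_+\le\kappa/16$, we find that this right-hand side is at most
$$
u\,(u+3p_++2\nu)\le\kappa u/8\le ru\,\underline z_h .
$$

Thus $(\underline y_+,\underline z_+)$ is a sub-solution for $t\ge t_1$. Its data on $[t_1-h,t_1]$ have compact support, so $Y\ge m(\underline y_+,\underline z_+)$ for some $m>0$. Since $w(t,0)\to\kappa$, the claim follows.

**Claim II.** *If $N\ge3$ and $T=h+2$, then $y(kT,0)\to\infty$ as $k\to\infty$.*

As in [15], we exploit the sign change of a spatial derivative. Put $J=(|u_{x_1}|,|w_{x_1}|)$. For $s\ge T$, let $S_s$ solve $\mathcal LS_s=0$ for $t\ge s$, with data $J$ on $[s-h,s]$. Scalars are identified with multiples of $(1,1)$.

By Section 5.1, $u(s,0)\ge c$ and $u\le Ce^{-\gamma|x|}$. Hence $u_{x_1}(s,\cdot)$ is uniformly positive on one ball and uniformly negative on another. These balls have fixed radius and stay in a fixed compact set. The functions $S_s\pm(u_{x_1},w_{x_1})$ are nonnegative solutions. Using (11), we conclude that for each compact set $K$,
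$$
S_s\ge J+c_K\quad\text{on }[s+T-h,\,s+T]\times K, \tag{16}
$$
with $c_K>0$ independent of $s$. Also $S_s\ge J$ everywhere.

To control the tails, choose a smooth positive vector function $Q(x)$ equal to
$$
\big(e^{-\gamma|x|/2},\ 2-8b\gamma^{-2}e^{-\gamma|x|/2}\big)\quad\text{for large }|x| .
$$
Far from the origin, $\alpha\le-\gamma^2$ and $u\le Ce^{-\gamma|x|}$. Hence $\mathcal LQ\ge-C_1\mathbf 1_{B_R}$ for some $R$ and $C_1$. By interior estimates, for each $\epsilon>0$ we have $J\le\epsilon Q$ outside a ball $K_\epsilon\supset B_{R+1}$, for all $t\ge2$.

Let $\chi$ be the first Dirichlet eigenfunction of $B_{R+1}$, extended by zero and normalized so that $\chi\ge1$ in $B_R$. For large $A$, $\mathcal L(e^{-At}\chi)\le-e^{-At}\chi$. Put $A_1=C_1e^{A(T+h)}$. Then $A_1e^{-A(t-s+h)}\chi-Q$ is a sub-solution on $[s,s+T]$.

Fix $\epsilon$ so small that $\epsilon A_1\chi$ and $\epsilon Q(0)$ are at most $c_{B_{R+1}}/2$. Consider the inequality
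$$
Y\ge m\,(J-\epsilon Q+\epsilon A_1\chi)\quad\text{on }[s-h,s]\times\mathbb R^N. \tag{17}
$$
Its right side is nonpositive outside $K_\epsilon$, so it holds for $s=T$ and some $m>0$.

If (17) holds at time $s$, comparison gives $Y\ge m(S_s-\epsilon Q)$ on $[s,s+T]$. By (16), on $[s+T-h,s+T]\times K_\epsilon$, the function $S_s-\epsilon Q$ exceeds the bracket in (17) by a fixed positive amount. This bracket is bounded above, and $Y>0$. Hence (17) holds at time $s+T$ with $m$ replaced by $(1+\delta)m$, where $\delta>0$ is independent of $s$. Moreover, $y(s+T,0)\ge mc_{B_{R+1}}/2$. Iteration proves the claim.

**End of the proof.** Suppose that a stimulus does not die out and a stronger one does not ignite. By comparison, all their convex combinations are critical. Denote the corresponding solutions by $(u^\sigma,w^\sigma)$, $0\le\sigma\le1$. Each $Y^\sigma=\partial_\sigma(u^\sigma,w^\sigma)$ is a solution of the kind considered above, and
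$$
(u^1-u^0,\ w^1-w^0)=\int_0^1Y^\sigma\,d\sigma .
$$
The left side is bounded. If $N\le2$, it also tends to zero at $x=0$, by Theorem 6. Fatou's lemma and Claims I and II give a contradiction. This proves the first assertion.

For the family of stimuli, the solution at each positive time depends continuously on $\lambda$ in the supremum norm. The set of igniting $\lambda$ is open by Corollary 8. The set of $\lambda$ that die out is open and contains all small $\lambda$, by Theorem 2C. Let $\lambda_*$ be its supremum. If $\lambda_*$ is finite, it belongs to neither set, and the first assertion completes the proof. $\square$

## 7. Proof of Theorem 4

In this section $r>0$ is arbitrary and $c$ denotes a speed. A profile $(u,w)=(\phi,\psi)(\nu\cdot x+ct)$ satisfies
$$
\phi''-c\phi'+\phi\,(1-r-\phi+r\psi(\cdot-ch))=0,\qquad\psi''-c\psi'+b\phi(1-\psi)=0. \tag{18}
$$
We use a standard consequence of the Riccati inequality. If $y>0$ and $y''-cy'\le Cy$ on an interval, then $y'/y$ is bounded at distance at least $1$ from the endpoints.

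**Step 1: the upper bound.** By this remark, a wavefront of speed $c_*$ decays at most exponentially at $-\infty$. For $t\in[1,1+h]$, our solution has Gaussian decay and $\sup u,\ \sup w<1$. It therefore lies below a translate of the front, with a shift independent of $\nu$. This proves the assertion for $c>c_*$.

**Step 2: barriers.** A *$c$-barrier* is a nondecreasing Lipschitz pair that satisfies (18) weakly with "$\ge$" in place of "$=$", vanishes near $-\infty$, and is a constant in $(0,1)^2$ near $+\infty$. It is also a $c'$-barrier for $0\le c'\le c$. The left half of (I) for $N=1$, continued by its maximum, is a $0$-barrier. Let $\bar c$ be the supremum of the speeds of barriers.

Let $S$ be a $c$-barrier and $0<c'<c$. For large $\rho$, $S(\rho+c't-|x|)$ is a compactly supported sub-solution of (2) for $t\ge0$. Indeed, $(N-1)/|x|\le c-c'$ wherever it is not locally constant. An igniting solution eventually dominates its initial data.

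Hence, for $c''<c'$ and $|x_n|\le c''t_n$, every limit of $(u,w)(t+t_n,x+x_n)$ has $\inf U>0$. Such a limit equals $(1,1)$. This proves the first assertion of the theorem for all $c<\bar c$. By Step 1, $\bar c\le c_*$. It remains to construct a wavefront of speed $\bar c$.

A *half-line solution* is a nondecreasing solution of (18) on $(0,\infty)$ that is continuous, vanishes on $(-\infty,0]$, and tends to $(1,1)$. Monotone iteration from a $c$-barrier produces one with speed $c$.

**Step 3: a half-line solution $S$ of speed $c\ge0$ yields a barrier of larger speed.** By the strong maximum principle and Hopf's lemma, both components of $S'$ are positive on $[0,\infty)$. The Riccati remark, applied to the differentiated equations, gives $|S''|\le CS'$ there.

Let $G(\xi)=\xi-(1-e^{-K\xi})/(2K)$ for $\xi\ge0$, and $G(\xi)=\xi$ for $\xi<0$. Since $G'\le1$, we have $\psi(G(\xi-ch))\ge\psi(G(\xi)-ch)$. Substituting $S\circ G$ in (18), we find that the left sides are at least
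$$
S''(G)\,(G'^2-1)+S'(G)\,G''\ \ge\ \tfrac12(K-2C)\,e^{-K\xi}\,S'(G).
$$
For large $K$, this is positive on $[0,\infty)$.

Now subtract $\delta\,(2r,1)$ from $S\circ G$. Near $(1,1)$, this increases both left sides by at least a fixed multiple of $\delta$. On the remaining compact interval, it changes them by $O(\delta)$. So for small $\delta$, both left sides have a positive lower bound on $[0,\infty)$.

This margin allows us to make the pair constant far to the right and to increase $c$ slightly. Taking positive parts gives the required barrier. In particular, $\bar c>0$.

**Step 4: passage to the limit.** Take half-line solutions $(\phi_n,\psi_n)$ with speeds $c_n\uparrow\bar c$, and define $\xi_n$ by $\phi_n(\xi_n)=1/2$. If $\xi_n$ had a bounded subsequence, there would be a half-line solution of speed $\bar c$, contrary to Step 3. So $\xi_n\to\infty$.

After translation by $\xi_n$, a subsequence converges to a monotone solution $(\phi,\psi)$ of (18) on $\mathbb R$. It satisfies $\phi(0)=1/2$, $\phi(-\infty)=0$ and $(\phi,\psi)(+\infty)=(1,1)$. Because of the line of equilibria, we must still show that $\psi(-\infty)=0$.

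Write $c=c_n$ and $q=\phi_n'/\phi_n>0$. Then $q(0+)=+\infty$ and
$$
q'=-q^2+cq-a,\qquad a=1-r+r\psi_n(\cdot-ch)-\phi_n .
$$
We claim that $q>c/4$ wherever $\phi_n\le c^2/300$.

If not, $q=c/4$ at such a point. At the earlier point where $q$ first equals $c/2$, we have $a\ge c^2/4$. Since $\psi_n$ increases, from then on
$$
q'\le-(q-c/2)^2+\phi_n .
$$
Thus $q'\le-c^2/32$ as long as $q\le c/4$ and $\phi_n\le c^2/32$. Over a distance $8/c$, $\phi_n$ grows by at most the factor $e^2$, so it stays below $c^2/32$. Hence $q$ reaches zero, which is impossible.

Integrating the second equation of (18) from $0$, we obtain, wherever $\phi_n\le c^2/300$,
$$
c\,\psi_n(\xi)\le\psi_n'(\xi)+b\int_0^\xi\phi_n\le\psi_n'(\xi)+\frac{4b}{c}\,\phi_n(\xi).
$$
In the limit this gives $\psi(-\infty)=0$. So $(\phi,1-\psi)$ is a wavefront of speed $\bar c$, and $\bar c=c_*$. $\square$

## References

[1] D.G. Aronson, H.F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978) 33–76.

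[2] H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991) 1–37.

[3] Y. Du, H. Matano, Convergence and sharp thresholds for propagation in nonlinear diffusion problems, J. Eur. Math. Soc. 12 (2010) 279–312.

[4] Y. Du, P. Poláčik, Locally uniform convergence to an equilibrium for nonlinear parabolic equations on $\mathbb R^N$, Indiana Univ. Math. J. 64 (2015) 787–824.

[5] M. Escobedo, H.A. Levine, Critical blowup and global existence numbers for a weakly coupled system of reaction-diffusion equations, Arch. Ration. Mech. Anal. 129 (1995) 47–100.

[6] K. Hasík, J. Kopfová, P. Nábělková, S. Trofimchuk, Bistable wavefronts in the delayed Belousov–Zhabotinsky reaction, arXiv:2305.07823.

[7] K. Hasík, J. Kopfová, P. Nábělková, O. Trofymchuk, S. Trofimchuk, Two reasons for the appearance of pushed wavefronts in the Belousov–Zhabotinsky system with spatiotemporal interaction, arXiv:2206.03613.

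[8] C.K.R.T. Jones, Asymptotic behaviour of a reaction-diffusion equation in higher space dimensions, Rocky Mountain J. Math. 13 (1983) 355–364.

[9] Ya.I. Kanel, Stabilization of the solutions of the equations of combustion theory with finite initial functions, Mat. Sb. 65 (1964) 398–413.

[10] Ya.I. Kanel, The existence of traveling wave type solutions for the Belousov–Zhabotinskii system of equations II, Siberian Math. J. 32 (1991) 390–400.

[11] X. Liang, X.-Q. Zhao, Spreading speeds and traveling waves for abstract monostable evolution systems, J. Funct. Anal. 259 (2010) 857–903.

[12] C.B. Muratov, X. Zhong, Threshold phenomena for symmetric-decreasing radial solutions of reaction-diffusion equations, Discrete Contin. Dyn. Syst. 37 (2017) 915–944.

[13] J.D. Murray, On travelling wave solutions in a model for the Belousov–Zhabotinskii reaction, J. Theoret. Biol. 56 (1976) 329–353.

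[14] H.-T. Niu, Z.-C. Wang, Z.-H. Bu, Curved fronts in the Belousov–Zhabotinskii reaction-diffusion systems in $\mathbb R^2$, J. Differential Equations 264 (2018) 5758–5801.

[15] P. Poláčik, Threshold solutions and sharp transitions for nonautonomous parabolic equations on $\mathbb R^N$, Arch. Ration. Mech. Anal. 199 (2011) 69–97.

[16] E. Trofimchuk, M. Pinto, S. Trofimchuk, Traveling waves for a model of the Belousov–Zhabotinsky reaction, J. Differential Equations 254 (2013) 3690–3714; arXiv:1103.0176.

[17] E. Trofimchuk, M. Pinto, S. Trofimchuk, On the minimal speed of front propagation in a model of the Belousov–Zhabotinsky reaction, Discrete Contin. Dyn. Syst. Ser. B 19 (2014) 1769–1781.

[18] J. Wu, X. Zou, Traveling wave fronts of reaction-diffusion systems with delay, J. Dynam. Differential Equations 13 (2001) 651–687.

[19] A. Zlatoš, Sharp transition between extinction and propagation of reaction, J. Amer. Math. Soc. 19 (2006) 251–263.
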